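\documentclass[11pt,leqno]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\He}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\titleformat{\section}{\normalfont\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\begin{document}
\title{Markov traces in types $B$ and $D$\\ from one commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
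\maketitle

\begin{abstract}
Tolmachov and Zhylinskyi showed that Markov traces on Iwahori-Hecke algebras of types $B$ and $D$ are represented by explicit symmetric polynomials in Jucys-Murphy elements. We give a short proof, based on one commutation relation and a computation in rank one.
\end{abstract}

\section{Introduction.}
Markov traces first appeared in type $A$, where the trace of Ocneanu and Jones computes the HOMFLY-PT polynomial \cite{Jon}. Lambropoulou \cite{Lam} found an analogue in type $B$, which has an extra parameter $y$ and gives invariants of links in a solid torus. The classification of all Markov traces is due to Geck and Lambropoulou \cite{GL} in type $B$ and to Geck \cite{Gec} in type $D$. The decomposition of Lambropoulou's traces into irreducible characters was found in \cite{Ore}, \cite{GIM}.

Every trace on a finite Iwahori-Hecke algebra has the form $h\mapsto\tau(Zh)$, where $\tau$ is a fixed symmetrizing trace and $Z$ is central. For the Markov trace in type $A$, the element $Z$ is a product of linear factors in Jucys-Murphy elements; see \cite{BT} for a categorical version. The main theorem of Tolmachov and Zhylinskyi \cite[Theorem 3.2.2]{TZ} says that in type $B_n$ it is the product of quadratic factors
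\[
 Z_n=F_1\cdots F_n,\qquad F_k=1+(y-\alpha_0)x_k+ax_k^2,
\]
where the $x_k$ are the inverse Jucys-Murphy elements (the notation is fixed below). Their proof takes centrality from the affine Hecke algebra and then treats the three terms of $F_k$ separately. The quadratic term is identified with a ratio of full twists and handled by a ``Serre property'' of the full twist. The parameter $y$ is recovered from expansions of three families of braids in two bases of the algebra, which are left there to a direct computation \cite[Lemma 3.2.4]{TZ}.

In this paper we keep each factor whole and move it past one generator:
\[
 F_{n+1}t_n=t_n^{-1}F_n+\alpha(1-ax_nx_{n+1}).
\]
This relation gives the centrality of $Z_n$ and the second Markov move, and it reduces the remaining conditions to the two-dimensional algebra of type $B_1$. Full twists, the Serre property, the affine Hecke algebra and the expansions of braids all drop out. The argument uses only the standard basis and works over any commutative ring. It does not assume that Markov traces exist. From \cite{GL}, \cite{Gec} we take only the uniqueness statement by which the traces in the theorem are specified.

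The formula, and the plan of removing one factor at a time, are those of \cite{TZ}. The relation above is a case of Bernstein's relation, see \cite{Lus}. Obtaining a Markov trace by composing partial traces that are invariant under conjugation, as in Proposition \ref{prop:main}\,(c), is the method of relative traces of \cite{IO}, \cite{OP}. In \cite{OP} these maps are constructed from an inductive basis, whereas here they have a closed formula. A partial trace in type $B$ and its categorification are also studied by Cataltepe \cite{Cat}.

Section \ref{sec:hecke} fixes the notation and proves the few standard facts we need. The main theorem is proved in Section \ref{sec:B}. In Sections \ref{sec:D} and \ref{sec:special} we deduce the formula in type $D$ and the uniform and geometric formulas of \cite{TZ}.

\section{Iwahori-Hecke algebras and Jucys-Murphy elements.}\label{sec:hecke}

\subsection{Iwahori-Hecke algebras of type $B$.}
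Let $W_n$ be the group of signed permutations of $\{\pm1,\dots,\pm n\}$, with length function $l$. Its Coxeter generators are the sign change $s_0$ of $1$ and the transpositions $s_i$ of $i$ and $i+1$, $1\le i<n$. The subgroup $W_{n-1}$ is the stabilizer of $n$.

Let $\R$ be a commutative ring with units $v,v_0$, and put $\alpha=v-v^{-1}$, $\alpha_0=v_0-v_0^{-1}$. The $\R$-algebra $\He_n=\He(B_n)$ has invertible generators $t_0,\dots,t_{n-1}$, subject to the braid relations of type $B_n$ and to
\[
 t_0=g_0+\alpha_0,\qquad t_i=g_i+\alpha\quad(i\ge1),\qquad\text{where } g_i=t_i^{-1}.
\]
For $w\in W_n$, let $g_w$ be the product of the $g_i$ along a reduced word for $w$. These elements form a basis of $\He_n$, see \cite{GP}, so we have a chain $\R=\He_0\subset\He_1\subset\cdots$. With $\alpha_i=\alpha$ for $i\geq 1$, we have
\begin{equation}\label{eq:mult}
 g_ig_w=\begin{cases} g_{s_iw}&\text{if } l(s_iw)>l(w),\\ g_{s_iw}-\alpha_ig_w&\text{otherwise,}\end{cases}
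\end{equation}
and likewise for $g_wg_i$. Let $\sigma$ be the $\R$-linear anti-automorphism fixing every $t_i$.

\subsection{Trace functional and projections.}
Let $\tau(h)$ be the coefficient of $1$ when $h$ is written in the basis $(g_w)$. Let $E_n:\He_n\to\He_{n-1}$ be the linear map that fixes $g_w$ for $w\in W_{n-1}$ and kills the other $g_w$. Clearly $\tau\circ E_n=\tau$.

\begin{lemma}\label{lem:E}
Let $n\ge1$.
\begin{enumerate}[label=(\alph*).]
\item The functional $\tau$ is a trace on $\He_n$.
\item The map $E_n$ is a homomorphism of $\He_{n-1}$-bimodules.
\item For $h\in\He_n$ we have $E_{n+1}(g_nhg_n)=E_n(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:mult}, $\tau(g_ig_w)=\delta_{w,s_i}=\tau(g_wg_i)$, which gives (a). By \eqref{eq:mult} again, multiplication on either side by a generator of $\He_{n-1}$ preserves the span of the $g_w$ with $w\notin W_{n-1}$, which gives (b).

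For (c), take $h=g_w$ with $w\in W_n$. Then $g_ng_wg_n=g_{s_nw}g_n$ lies in $g_{s_nws_n}+\R g_{s_nw}$, and $s_nw\notin W_n$. The element $s_nws_n$ fixes $n+1$ exactly when $w$ fixes $n$, and in that case it equals $w$.
\end{proof}

\subsection{Jucys-Murphy elements.}
Define $j_n,x_n,T_n\in\He_n$ by
\[
 j_1=T_1=t_0,\qquad j_{n+1}=t_nj_nt_n,\qquad T_{n+1}=t_nT_nt_n^{-1},\qquad x_n=j_n^{-1}.
\]

\begin{lemma}\label{lem:x}
The element $x_{n+1}$ commutes with $\He_n$. In particular, the $x_k$ commute pairwise.
\end{lemma}
\begin{proof}
There is nothing to prove for $n=0$. By induction, $x_{n+1}=g_nx_ng_n$ commutes with $\He_{n-1}$, so only $g_{n-1}$ has to be considered. For $n=1$ the claim is the braid relation between $g_0$ and $g_1$. For $n\ge2$,
\[
 g_{n-1}x_{n+1}=g_ng_{n-1}g_n\,x_{n-1}\,g_{n-1}g_n=g_ng_{n-1}\,x_{n-1}\,g_ng_{n-1}g_n=x_{n+1}g_{n-1}.\qedhere
\]
\end{proof}

For $n\ge1$, the equalities $x_{n+1}=g_nx_ng_n$ and $g_n=t_n-\alpha$ give
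\begin{equation}\label{eq:x}
 x_{n+1}t_n=g_nx_n,\qquad x_{n+1}g_n=g_nx_n-\alpha x_{n+1}.
\end{equation}
We also have
\begin{equation}\label{eq:zero}
 E_{n+1}(g_n)=0,\qquad E_{n+1}(x_{n+1})=0,\qquad E_{n+1}(x_{n+1}g_n)=0.
\end{equation}
The first holds by definition. The second reduces to $E_1(g_0)=0$ by Lemma \ref{lem:E}\,(c). The third follows from the first two, \eqref{eq:x} and Lemma \ref{lem:E}\,(b).

\subsection{Iwahori-Hecke algebras of type $D$.}\label{sec:typeD}
This subsection is not needed in type $B$. Let $v_0=1$, so that $t_0^2=1$. Then $\He_n$ is $\mathbb Z/2$-graded, with $t_0$ odd and the other generators even, and $\tau$ vanishes on the odd part. For $n\ge2$ we identify $\He(D_n)$, as usual, with the even part. Its generators are $t_{1'}=t_0t_1t_0,t_1,\dots,t_{n-1}$.

For $w\in W(D_n)$, the element $g_w$ is the same in types $B$ and $D$. Indeed, take a reduced word for $w$ in $W_n$ and cancel the letters $s_0$ in pairs, conjugating the letters between them. The resulting word of type $D$ has the same product in $\He_n$. It is reduced, since its length is the number of positive roots of $D_n$ made negative by $w$. Hence $\tau$ restricts to the corresponding functional of type $D$. We put
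\[
 j_k^D=t_0j_k,\qquad U_k=t_0T_k.
\]
Thus $j_1^D=U_1=1$, and for $k\geq 2$ we have $j_k^D=t_{k-1}\cdots t_2t_{1'}t_1t_2\cdots t_{k-1}$ and $U_k=t_{k-1}\cdots t_2t_{1'}t_1^{-1}\cdots t_{k-1}^{-1}$.

\section{Markov traces.}

\subsection{Markov traces and their representing elements.}\label{sec:def}
Fix $a,y\in\R$.

\begin{definition}
Let $X$ be $B$ or $D$. Linear maps $\phi_n:\He(X_n)\to\R$, given for $n\ge1$ in type $B$ and for $n\ge2$ in type $D$, form a \emph{Markov trace} with constants $\rho,\mu$ if, for all $h,h'\in\He(X_n)$,
\begin{enumerate}[leftmargin=4em]
\item[(M1).] $\phi_n(hh')=\phi_n(h'h)$,
\item[(U1).] $\phi_{n+1}(h)=\rho\,\phi_n(h)$,
\item[(M2).] $\phi_{n+1}(ht_n)=\mu\,\phi_n(h)$.
\end{enumerate}
We call it \emph{normalized} if $\rho=1+a$, $\mu=\alpha$ and $\phi_n(1)=(1+a)^n$.
\end{definition}

The rest of this subsection sets up the language of \cite{TZ}. Whenever that language is used, $\R$ is a field containing $\mathbb Q(v,a)$, with an involution such that $\overline v=v^{-1}$, $\overline a=a^{-1}$ and $\overline{\alpha_0}=-\alpha_0$.

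\begin{theorem}[{\cite[Lemma 4.2]{GL}, \cite{Gec}}]\label{thm:unique}
A normalized Markov trace is determined by the values $\phi_n(T_1\cdots T_n)$, $n\ge1$, in type $B$, and by the values $\phi_{2n}(U_1\cdots U_{2n})$, $n\ge1$, in type $D$.
\end{theorem}

The traces $\tr^B_{n,y}$ and $\tr^D_{n,y}$ are defined by requiring these values to be $y^n$ and $y^{2n}$, respectively. Extend the involution to a ring automorphism of $\He_n$ by $\overline{t_i}=t_i^{-1}$, and put
\[
 \tr_z(h)=\langle z,h\rangle=\tau\bigl(\sigma(\overline z)h\bigr).
\]
One says that $z$ \emph{represents} $\tr_z$. By Section \ref{sec:typeD}, for $v_0=1$ this pairing restricts to the one defined in the same way on $\He(D_n)$. Finally, let
\[
 \beta_n(y)=\prod_{k=1}^n\bigl(1+(\overline y+\alpha_0)j_k+a^{-1}j_k^2\bigr).
\]
In \cite{TZ} the elements $j_k$, $j_k^2$ and $(j_k^D)^2$ are written $j_k^B$, $J_k^B$ and $J_k^D$.

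\subsection{Markov traces in type $B$.}\label{sec:B}
Over an arbitrary commutative ring $\R$, put
\[
 F_n=1+(y-\alpha_0)x_n+ax_n^2,\qquad Z_n=F_1\cdots F_n,\qquad \phi_n(h)=\tau(Z_nh)\quad(h\in\He_n),
\]
with $Z_0=1$. The following statement contains \cite[Theorem 3.2.2 and Proposition 3.2.3]{TZ}.

\begin{theorem}\label{thm:main}
The functionals $\phi_n$ form a normalized Markov trace, and
\begin{equation}\label{eq:T}
 \phi_n(hT_n)=y\,\phi_{n-1}(h)\qquad\text{for } n\ge1,\ h\in\He_{n-1}.
\end{equation}
In particular, $\tr^B_{n,y}=\tr_{\beta_n(y)}$.
\end{theorem}

Define the partial trace $\eps_n:\He_n\to\He_{n-1}$ by $\eps_n(h)=E_n(F_nh)$.

\begin{proposition}\label{prop:main}
Let $n\ge1$.
\begin{enumerate}[label=(\alph*).]
\item The product $F_nF_{n+1}$ commutes with $t_n$.
\item We have $\eps_{n+1}(t_n)=\alpha$.
\item For $h\in\He_n$ we have $\eps_{n+1}(t_nht_n^{-1})=\eps_n(h)$.
\end{enumerate}
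\end{proposition}
\begin{proof}
By the quadratic relation and \eqref{eq:x},
\[
 t_n=g_n+\alpha,\qquad x_{n+1}t_n=g_nx_n,\qquad x_{n+1}^2t_n=x_{n+1}g_nx_n=g_nx_n^2-\alpha x_nx_{n+1}.
\]
Adding these with coefficients $1$, $y-\alpha_0$ and $a$, we obtain
\begin{equation}\label{eq:key}
 F_{n+1}t_n=g_nF_n+\alpha(1-ax_nx_{n+1}).
\end{equation}

(a). Multiply \eqref{eq:key} by $F_n$ on the left. The $x_k$ are commuting palindromes, so $\sigma$ fixes every polynomial in them, and hence fixes the new right-hand side. Therefore $F_nF_{n+1}t_n=\sigma(F_nF_{n+1}t_n)=t_nF_nF_{n+1}$.

(b). Apply the $\He_n$-bimodule map $E_{n+1}$ to \eqref{eq:key}. By \eqref{eq:zero}, only the term $\alpha$ survives.

(c). Multiply \eqref{eq:key} by $hg_n$ on the right. Since $x_{n+1}$ commutes with $h$,
\[
 F_{n+1}\,t_nht_n^{-1}=g_n(F_nh)g_n+\alpha h\cdot g_n-a\alpha\,x_nh\cdot x_{n+1}g_n .
\]
The map $E_{n+1}$ sends the first term to $E_n(F_nh)$ by Lemma \ref{lem:E}\,(c), and kills the other two by \eqref{eq:zero}.
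\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $1\le i<n$, the generator $t_i$ commutes with $F_iF_{i+1}$ by Proposition \ref{prop:main}\,(a). It commutes with $F_k$ for $k<i$ by the braid relations, and for $k>i+1$ by Lemma \ref{lem:x}. The generator $t_0=x_1^{-1}$ commutes with every $F_k$. So $Z_n$ is central, and (M1) holds.

In $\He_1$ we have
\[
 F_1=(1+a)+(y-\alpha_0-a\alpha_0)g_0,\qquad F_1t_0=y+(1+a)g_0,
\]
so $\eps_1(1)=1+a$ and $\eps_1(T_1)=y$. Conjugation by $t_n$ fixes $1$ and takes $T_n$ to $T_{n+1}$. Parts (c) and (b) of Proposition \ref{prop:main} therefore give, for all $n\geq 1$,
\begin{equation}\label{eq:values}
 \eps_n(1)=1+a,\qquad \eps_n(T_n)=y,\qquad \eps_{n+1}(t_n)=\alpha .
\end{equation}
For $h\in\He_{n-1}$ and $u\in\He_n$, Lemmas \ref{lem:x} and \ref{lem:E}\,(b) give
\[
 \phi_n(hu)=\tau(Z_{n-1}h\,F_nu)=\tau\bigl(Z_{n-1}h\,E_n(F_nu)\bigr)=\phi_{n-1}\bigl(h\,\eps_n(u)\bigr).
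\]
Substituting the three values \eqref{eq:values}, we get (U1) together with $\phi_n(1)=(1+a)^n$, then \eqref{eq:T}, then (M2).

For the last assertion, \eqref{eq:T} gives $\phi_n(T_1\cdots T_n)=y^n$, so $\phi_n=\tr^B_{n,y}$. The antilinear anti-automorphism $z\mapsto\sigma(\overline z)$ takes $j_k$ to $x_k$, hence $\beta_n(y)$ to $Z_n$. So $\phi_n=\tr_{\beta_n(y)}$.
\end{proof}

\begin{remark}
The other Markov traces of \cite{GL} follow by linearity. Let $y_0=1$ and let $y_1,y_2,\ldots\in\R$ be arbitrary. Use Theorem \ref{thm:main} over the polynomial ring $\R[y]$, and compose $\phi_n$ with the $\R$-linear map $y^k\mapsto y_k$. Conditions (M1), (U1), (M2) are preserved, so the result is a normalized Markov trace taking $T_1\cdots T_n$ to $y_n$.
\end{remark}

\subsection{Markov traces in type $D$.}\label{sec:D}
Let $v_0=1$. As in \cite{TZ}, we pass to type $D$ by restriction.

\begin{corollary}[{\cite[Corollary 3.2.5]{TZ}}]\label{cor:D}
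Let $P_n^+$ be the sum of the terms of even total degree in $z_1,\dots,z_n$ of the polynomial $\prod_{k=1}^n(1+\overline yz_k+a^{-1}z_k^2)$. Then $\tr^D_{n,y}$ is represented by $\delta_n(y)=P_n^+(j_1^D,\dots,j_n^D)$.
\end{corollary}
\begin{proof}
The restrictions of the $\phi_n$ to the algebras $\He(D_n)$ form a normalized Markov trace. By \eqref{eq:T} and (M1), $\phi_2(U_1U_2)=\phi_2(T_1T_2)=y^2$ and, for $n\ge3$ and $h\in\He_{n-2}$,
\[
 \phi_n(hU_{n-1}U_n)=y\,\phi_{n-1}(ht_0T_{n-1}t_0)=y^2\phi_{n-2}(t_0ht_0)=y^2\phi_{n-2}(h).
\]
So $\phi_{2n}(U_1\cdots U_{2n})=y^{2n}$, and the restriction of $\phi_n$ is $\tr^D_{n,y}$.

Since $\tau$ kills odd elements, only the even part of $\beta_n(y)$ contributes to this restriction. Each $j_k$ is odd, so that part is $P_n^+(j_1,\dots,j_n)$. It equals $\delta_n(y)$, because $t_0$ commutes with the $j_k$ and $t_0^2=1$.
\end{proof}

\subsection{Uniform and geometric Markov traces.}\label{sec:special}
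Take $y=\alpha_0$ in type $B$ and $y=0$ in type $D$. We find that
\[
 \zeta_n=\prod_{k=1}^n(1+a^{-1}J^X_k)
\]
represents a normalized Markov trace, which is \cite[Theorem 3.1.4]{TZ} in these types. For type $A_{n-1}$, replace $W_n$ by the symmetric group, omit $t_0$, and put $x_1=1$, $x_{n+1}=g_nx_ng_n$, $J_n^A=x_n^{-1}$ and $F_n=1+ax_n$. Lemmas \ref{lem:E} and \ref{lem:x} hold as before, and \eqref{eq:key} becomes $F_{n+1}t_n=g_nF_n+\alpha$. Of the equalities \eqref{eq:zero}, the proof of Proposition \ref{prop:main} now needs only $E_{n+1}(g_n)=0$. Since $\eps_1(1)=1+a$, properties (M1), (U1), (M2) follow as in the proof of Theorem \ref{thm:main}.

The geometric traces of \cite{Gom}, \cite{WW} are the specializations $v_0=v$, $y=\alpha$ in type $B$ and $y^2=-a\alpha^2$ in type $D$, see \cite[Section 3.3]{TZ}. Let $e_k$ be the $k$th elementary symmetric polynomial, and let $e_k'$ be the component of degree $2k$ of $\prod_{i=1}^n(1+\alpha z_i-z_i^2)$.

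\begin{corollary}[{\cite[Theorem 3.3.1]{TZ}}]
The coefficient of $a^k$ in the geometric trace is represented by $e_k(J_1^B,\dots,J_n^B)$ in type $B$ and by $(-1)^ke_k'(j_1^D,\dots,j_n^D)$ in type $D$.
\end{corollary}
\begin{proof}
In type $B$ we have $\beta_n(\alpha)=\sum_ka^{-k}e_k(J_1^B,\dots,J_n^B)$. In type $D$, a term of degree $2k$ in $P_n^+$ is a product of $2m$ linear and $k-m$ quadratic terms, for some $m$. Its coefficient is
\[
 \overline y^{\,2m}a^{m-k}=(-a)^{-k}\,\alpha^{2m}(-1)^{k-m},
\]
which is $(-a)^{-k}$ times its coefficient in $e'_k$. Hence $\delta_n(y)=\sum_k(-a)^{-k}e_k'(j_1^D,\dots,j_n^D)$. Both claims follow, since the pairing is antilinear in its first argument.
\end{proof}

\end{document}
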